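\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\ts}{t_{\textsc{ent}}}
\newcommand{\ws}{w_{\textsc{ent}}}
\newcommand{\tv}{{\textsc{tv}}}
\newcommand{\oP}{o_{\mathbf P}}
\newcommand{\toP}{\xrightarrow{\mathbf P}}
\newcommand{\one}{\mathbf 1}
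\newcommand{\e}{\varepsilon}
\newcommand{\hp}{\widehat\pi}

\title[A criterion for cutoff at the entropic time]{A necessary and sufficient condition\\ for cutoff at the entropic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Markov chain obtained by permuting, independently and uniformly at random, the entries in each row of a given stochastic matrix. Bordenave, Caputo and Salez proved that if the rows are sparse and non-degenerate, then this chain has cutoff at the entropic time, uniformly in the starting state. We determine exactly when this conclusion holds, assuming only that the entropic time diverges. The criterion consists of a Lindeberg condition, a bound on the number of nearly deterministic rows, and two tail conditions on a small weighted tree, which exclude slow and fast starting states. Omitting the last condition gives the criterion for worst-case cutoff. We also describe the whole mixing profile by a first-passage time, and obtain its Gaussian shape inside the window. For heavy-tailed weights, the worst starting state lags behind the typical ones by a time of order $\log n/\log\log n$, much longer than the Gaussian window.
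\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}
For each $i\in[n]$, fix a probability vector $p_{i,1}\ge\dots\ge p_{i,n}\ge0$. Draw independent uniform permutations $\sigma=(\sigma_1,\dots,\sigma_n)$ of $[n]$, called the \emph{environment}, and define a stochastic matrix by
\[
P(i,\sigma_i(j)):=p_{i,j}\qquad(1\le i,j\le n).
\]
When $P$ has a unique stationary law $\pi$, we write $\cD_x(t):=\|P^t(x,\cdot)-\pi\|_\tv$. The array $(p_{i,j})$ depends on $n$, limits are taken as $n\to\infty$, and non-integer times are rounded down. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$. The symbols $\toP$, $\oP$ and $\cO_{\mathbf P}$ refer to convergence and boundedness in probability.

Given a deterministic $t_\star\to\infty$, we say that there is \emph{cutoff at $t_\star$} if $\pi$ is w.h.p.\ unique and, for every fixed positive $\lambda\ne1$,
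\[
\max_{x\in[n]}\cD_x(\lambda t_\star)\ \toP\ \one_{\{\lambda<1\}}.
\]
The cutoff is \emph{uniform} if this also holds with the minimum in place of the maximum. Set
\[
\hh_i:=-\sum_{j}p_{i,j}\log p_{i,j},\qquad \hh:=\frac1n\sum_i\hh_i,\qquad \ts:=\frac{\log n}{\hh}.
\]
We always assume $\hh>0$, so that the \emph{entropic time} $\ts$ is finite. Very large and very small entries are measured by
\[
\e_i:=1-p_{i,1},\qquad q(u):=\frac1n\#\{i:\e_i\le u\},\qquad b_\gamma(i):=\sum_jp_{i,j}\one_{\{p_{i,j}<n^{-\gamma}\}}.
\]
This model was introduced by Bordenave, Caputo and Salez. Their main result \cite[Theorem 1]{BCS} is that uniform cutoff occurs at $\ts$ provided that
\begin{equation}\label{old}
\hh=\cO(1),\qquad \max_i\sum_jp_{i,j}(\log p_{i,j})^2=o(\log n),\qquad \lim_{u\downarrow0}\limsup_{n\to\infty}q(u)=0.
\end{equation}
Our aim is to replace \eqref{old} by conditions that are necessary as well as sufficient.

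Two of these involve a random weighted tree $\cT$. Each node $v$ receives an independent uniform label $\iota(v)\in[n]$, and has one child $vj$ for every $j$ with $p_{\iota(v),j}>0$. The root has weight $1$, and $w(vj):=w(v)p_{\iota(v),j}$. The \emph{crown} of $\cT$ is
\[
\cC:=\{v:w(v)>\theta\},\qquad\text{where }\theta:=(\log n)^{-2}.
\]
For $g\colon[n]\to[0,\infty)$, put
\[
\Sigma(g):=\sum_{v\in\cC}w(v)g(\iota(v)),\qquad \sT:=\Sigma(1),\qquad \sE:=\Sigma(\hh_\bullet).
\]
Given $\cT$, consider the walk that descends from the root and visits $v$ with probability $w(v)$. Then $\sT$ is its mean exit time from the crown, and $\sE$ is the entropy of its path up to that time. For a time scale $a=a(n)\to\infty$, we introduce the following conditions on the array.
\begin{enumerate}
\item[(L)] \textbf{Lindeberg condition:} $\ \frac1n\sum_ib_\gamma(i)=o(1/\ts)$ for every $\gamma>0$.
\item[(N$_a$)] \textbf{No traps:} $\ q(C/a)\to0$ for every $C>0$.
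\item[(S$_a$)] \textbf{No slow states:} $\ n\,\PP(\sT>\eta a)\to0$ for every $\eta>0$.
\item[(F$_a$)] \textbf{No fast states:} $\ n\,\PP(\sE>\eta\hh a)\to0$ for every $\eta>0$.
\end{enumerate}
We omit the subscript when $a=\ts$.

\subsection{Results}
Our main result makes no sparsity or non-degeneracy assumption. In particular, $\hh$ may tend to $0$ or to $\infty$.

\begin{theorem}[Criterion for cutoff at the entropic time]\label{th:main}
Let $(p_{i,j})$ be any array with $\ts\to\infty$.
\begin{enumerate}[\upshape(a)]
\item There is cutoff at $\ts$ if and only if \textup{(L), (N)} and \textup{(S)} hold.
\item There is uniform cutoff at $\ts$ if and only if \textup{(L), (N), (S)} and \textup{(F)} hold.
\end{enumerate}
\end{theorem}

The tree can often be eliminated from the criterion.

\begin{corollary}\label{co:explicit}
Suppose that $\ts\to\infty$.
\begin{enumerate}[\upshape(a)]
\item If $\hh\le(\log n)^{1-c}$ for a fixed $c>0$, then \textup{(N)} and \textup{(S)} together are equivalent to
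\begin{equation}\label{explicit}
\frac{1}{1+\hh}\log\frac1{q(C/\ts)}\to\infty\qquad\text{for every }C>0.
\end{equation}
Thus, if $\hh=\cO(1)$, there is cutoff at $\ts$ if and only if \textup{(L)} and \textup{(N)} hold.
\item If \textup{(N)} and \textup{(S)} hold, and $\max_ib_\gamma(i)=\cO(1/\ts)$ for every $\gamma>0$, then \textup{(F)} holds.
\end{enumerate}
\end{corollary}

Under \eqref{old} one has $\ts=\Theta(\log n)$, $\max_ib_\gamma(i)=o(1/\log n)$ and (N), so we recover \cite[Theorem 1]{BCS}. The following examples go beyond \eqref{old}. They are verified in Section \ref{sub:explicit}.

\begin{example}[Random digraphs]\label{ex:digraph}
Let row $i$ be uniform on $d_i\ge1$ entries, let $q_1$ be the proportion of rows with $d_i=1$, and suppose that $\hh=\frac1n\sum_i\log d_i=o(\log n/\log\log n)$. There is uniform cutoff at $\ts$ if and only if $\max_id_i=n^{o(1)}$ and $\log(1/q_1)\gg1+\hh$. By comparison, \eqref{old} requires $\hh=\cO(1)$ and $\max_id_i=e^{o(\sqrt{\log n})}$.
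\end{example}

\begin{example}[Noisy random mappings]\label{ex:map}
Let every row be $(1-\e,\e,0,\dots,0)$, with $0<\e\le1/2$. There is uniform cutoff at $\ts$ if and only if $\e=n^{-o(1)}$.
\end{example}

\begin{example}[A few leaking rows]\label{ex:leak}
Let $\lfloor n/\log^2n\rfloor$ rows be $(\frac{1-b}2,\frac{1-b}2,\frac b{n-2},\dots,\frac b{n-2})$, with $0\le b\le1/2$, and let the others be $(\frac12,\frac12,0,\dots,0)$. There is always cutoff at $\ts$, and it is uniform if and only if $b\log\log n\to0$. Here \eqref{old} requires $b\log n\to0$.
\end{example}

Over a wide range, $\ts$ is the only possible location of the transition.

\begin{proposition}\label{pr:other}
Let $1\ll t_\star\le n^{1/10}$. If there is uniform cutoff at $t_\star$, or if $\hh=\cO(1)$ and there is cutoff at $t_\star$, then $t_\star\sim\ts$.
\end{proposition}

We do not classify cutoff at non-entropic times beyond this statement.

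We next describe the whole function $\cD_x$. Let $W_1^\star,W_2^\star,\dots$ be i.i.d.\ with law $\frac1n\sum_{i,j}p_{i,j}\delta_{p_{i,j}}$, and set
\[
\rho^\star(t):=W_1^\star\cdots W_t^\star,\qquad \Psi(t):=\PP\big(\rho^\star(t)>1/n\big),\qquad \delta:=1-\EE W_1^\star,
\]
with $\Psi(t)=1$ for $t\le0$. Call an integer sequence $r$ \emph{admissible} if $\rho^\star(r)/\delta\toP0$. Since $\EE\rho^\star(r)=(1-\delta)^r$, every $r\gg\delta^{-1}\log(2/\delta)$ is admissible. The only standing assumption in the next result is
\begin{equation}\label{A}
q(n^{-1/10})\to0.
\end{equation}

\begin{theorem}[Mixing profile]\label{th:profile}
Under \eqref{A}, the stationary law is w.h.p.\ unique. Let $a$ be an integer sequence with $1\ll a\le n^{1/9}$, and fix $\e>0$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $a\gg r$ for some admissible $r$, as is the case under \textup{(N$_a$)}. Then w.h.p.\ all but $\e n$ states $x$ satisfy
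\[
\Psi(t+a)-\e\ \le\ \cD_x(t)\ \le\ \Psi(t-a)+\e\qquad\text{for all }t\ge0.
\]
\item Under \textup{(N$_a$)} and \textup{(S$_a$)}, the upper bound holds w.h.p.\ for all $x$ and $t$.
\item Under \textup{(N$_a$), (S$_a$)} and \textup{(F$_a$)}, w.h.p.\ $\cD_x(t)\ge\PP(\rho^\star(t)>e^{\hh a}/n)-\e$ for all $x$ and $t$.
\end{enumerate}
\end{theorem}

When $\delta$ is bounded away from $0$, for instance under \eqref{old}, the shift $a$ in (i) may diverge arbitrarily slowly. Now let $\varsigma^2:=\mathrm{Var}(\log W_1^\star)$ and $\ws:=\varsigma\sqrt{\ts}/\hh$. Throughout, $I$ is a uniform state independent of $\sigma$, and $\overline\Phi$ is the standard Gaussian tail function. Lyapunov's central limit theorem and Theorem \ref{th:profile}, with $a=\lceil\eta\ws\rceil$ and then $\eta\downarrow0$, give the following.

\begin{corollary}[Gaussian window]\label{co:gauss}
Assume \eqref{A}, that $r\ll\ws\ll\ts$ for some admissible $r$, and that $\EE|\log W_1^\star+\hh|^3=o(\varsigma^3\sqrt{\ts})$. Then $\cD_I(\ts+\lambda\ws)\toP\overline\Phi(\lambda)$ for each $\lambda\in\mathbb R$. The convergence is uniform in the starting state if \textup{(N$_a$), (S$_a$), (F$_a$)} hold with $a=\ws$.
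\end{corollary}

Uniformity inside the window can fail even under \eqref{old}. It does fail for the heavy-tailed model, where uniform cutoff was established in \cite[Theorem 2]{BCS}.

\begin{theorem}[Heavy-tailed environment]\label{th:heavy}
Let $P(i,j)=\omega_{ij}/(\omega_{i1}+\dots+\omega_{in})$, where the $\omega_{ij}$ are i.i.d.\ and positive, and $G(t)=\PP(\omega_{11}>t)$ is regularly varying with index $-\alpha$, $0<\alpha<1$. Let $\ts$ be the entropic time of this matrix. With $\psi$ the digamma function, put $h=\psi(1)-\psi(1-\alpha)$ and $v=\psi'(1-\alpha)-\psi'(1)$. Then, for each $\lambda\in\mathbb R$,
\[
\cD_I\Big(\ts+\lambda\sqrt{vh^{-3}\log n}\Big)\ \toP\ \overline\Phi(\lambda).
\]
On the other hand, for fixed $\e\in(0,1)$, let $t_{\textsc{mix}}(\e)=\min\{t:\max_x\cD_x(t)\le\e\}$. Then
\[
\big(t_{\textsc{mix}}(\e)-\ts\big)\frac{\log\log n}{\log n}
\]
is $\cO_{\mathbf P}(1)$, and is w.h.p.\ at least $1/21$.
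\end{theorem}

\subsection{Proof outline}
Let $Q_x$ denote the law of the chain $(X_t)$ started at $x$ in a fixed environment, and $Q_x[\cdot]$ the corresponding expectation. Put $W_t:=P(X_{t-1},X_t)$ and $\rho(t):=W_1\cdots W_t$. Let $\mu_0$ be the uniform law on $[n]$. As in \cite{BCS}, we compare the chain with a proxy for $\pi$, here
\[
\hp:=\mu_0P^r,\qquad r\le n^{1/9}\text{ admissible}.
\]
We will prove that, under \eqref{A}, $\pi$ is w.h.p.\ unique and
\begin{equation}\label{proxy}
\|\pi-\hp\|_\tv\toP0.
\end{equation}

A second moment computation (Proposition \ref{pr:L2}) shows that, from a random starting state, the paths whose weight has fallen below $1/n$ are equilibrated $r$ steps later. This needs no concentration of $\rho(t)$. A transfer principle (Proposition \ref{pr:transfer}) then shows that any property of most states that is insensitive to a few rows is also enjoyed by the state at which the walk leaves the crown, whatever its starting point. Thus the starting state matters only through the time and the entropy spent in its crown and in short cycles. These are the quantities controlled by (S), (F) and (N).

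For the converse, we show that $\sT$ and $\sE$ have geometric tails. If (S) or (F) fails at probability level $1/n$, a smaller deviation therefore has probability at least $n^{-1/10}$, unless a single row is responsible. Such a deviation is visible around some state, from which the chain mixes too late or too early.

\subsection{Related work}
The closest results are those of \cite{BCS}, and of \cite{BCS0} by the same authors, where cutoff and a Gaussian profile are obtained for the directed configuration model with bounded degrees. From these papers we take the sequential generation of the environment, the proxy for $\pi$, the exploration by decreasing weight, the lower bound through path weights, and the use of moments of order $\log n$. Cai, Caputo, Perarnau and Quattropani \cite{CCPQ} extended the cutoff result of \cite{BCS0} to heavy-tailed in-degrees, with out-degrees between $2$ and a constant. Bianchi and Passuello \cite{BP} treated Chung--Lu digraphs, and Ben-Hamou and Peres \cite{BHP} treated chains composed with a single random permutation. These works give sufficient conditions for cutoff.

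Typical and worst-case starting states are known to behave differently on the giant component of a random graph \cite{BLPS} and for mixtures of permuted chains \cite{Dub}. Truncating path weights before an $L^2$ estimate is an idea used in \cite{BLPS}. Waiting for the walk to reach a good state is used in \cite{LS,BCS,Dub}.

Caputo, Quattropani and Sau \cite{CQS} derived cutoff for block averages from a weak law of large numbers, which plays the role of (L). Salez \cite{Sal} proved that a varentropy condition is equivalent to cutoff for sparse, fast-mixing chains. That condition involves the law of the chain near its mixing time, whereas Theorem \ref{th:main} refers only to the input array.

\section{Path weights}

\subsection{Weights on the tree}
The walk on $\cT$, averaged over $\cT$, sees the i.i.d.\ weights $(W_t^\star)$. In particular $\EE\sT=\sum_{t\ge0}\PP(\rho^\star(t)>\theta)\le1/(\theta\delta)<\infty$.

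\begin{lemma}\label{lm:rigid}
Let $0<u\le1/4$ satisfy $q(u)\le e^{-2}$. Then $\delta\ge\frac1n\sum_i\e_i\ge u/2$ and $\hh\ge\frac u2\log\frac1u$, and every $r\gg1/u$ is admissible. Moreover, with probability at least $1-n^{-2}$,
\begin{equation}\label{Tbound}
\sT\le\frac2u\left(1+\frac{2\log\log n}{\log(1/u)}\right)+\frac{4\log n}{\log(1/q(u))}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\delta$ follows from $\sum_jp_{i,j}^2\le p_{i,1}$. Call row $i$ \emph{rigid} if $\e_i\le u$, and let $\xi(p):=\min(\log\frac1p,\log\frac1u)$. A non-rigid row satisfies
\begin{equation}\label{xi}
\sum_jp_{i,j}\xi(p_{i,j})\ge u\log(1/u).
\end{equation}
Indeed, the sum is at least $\e_i\log(1/\e_i)$ if $u<\e_i\le1/2$, and at least $\log2$ if $\e_i>1/2$. This gives the bound on $\hh$. Also, the i.i.d.\ variables $\xi(W_t^\star)/\log(1/u)$ lie in $[0,1]$ and have mean at least $u/2$. If $ur\to\infty$, the sum of $r$ of them diverges in probability. So for each fixed $K$ we have $\rho^\star(r)\le u^K\le2\cdot4^{1-K}\delta$ w.h.p., and $r$ is admissible.

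Write $\sT=\sT'+\sT''$, where $\sT''$ is the contribution of rigid labels. Along any path stopped on leaving the crown, the values of $\xi$ add up to at most $\log(1/\theta)+\log(1/u)$. By \eqref{xi}, $2\sT'$ is therefore at most the first term in \eqref{Tbound}. If $q(u)=0$ we are done. Otherwise let $\lambda=\log(1/q(u))\ge2$. For $w\in[0,1]$, convexity gives
\[
\EE\, e^{\lambda w\one_{\{I\text{ rigid}\}}}\le1+q(u)w(e^\lambda-1)\le e^w.
\]
Reveal the labels of the crown in breadth-first order. The weight of a node is known before its label, so we obtain a supermartingale and $\EE e^{\lambda\sT''-\sT}\le1$. Hence, with probability at least $1-n^{-2}$, we have $\lambda(\sT-\sT')\le\sT+2\log n$, and thus $\sT\le2\sT'+4\lambda^{-1}\log n$.
\end{proof}

We record three consequences. First, \eqref{A} implies, for large $n$,
\begin{equation}\label{consA}
\delta\ge\tfrac12n^{-1/10},\qquad \PP(\sT>3n^{1/10})\le n^{-2},\qquad \Psi(n^{1/9})\le n(1-\delta)^{\lfloor n^{1/9}\rfloor}\to0.
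\end{equation}
In particular (N$_a$) and (S$_a$) hold for $a=n^{1/9}$. Moreover $\ts=\cO(n^{1/10})$.

Second, under (N$_a$) there is a sequence $u\to0$ with $ua\to\infty$ and $q(u)\to0$. Hence
\begin{equation}\label{consN}
\text{some }r=o(a)\text{ is admissible},\qquad\text{and}\qquad \delta e^{\hh a/4}\ge\tfrac12u^{1-ua/8}\to\infty.
\end{equation}

Third, if $\ts\to\infty$ and (N) holds, the choice $u=C/\ts$ gives $\log n\ge\frac C2\log(\ts/C)$ for every $C$ and all large $n$. Therefore
\begin{equation}\label{consNN}
\text{(N)}\quad\Longrightarrow\quad \ts=n^{o(1)},\quad\delta=n^{-o(1)},\quad\text{and \eqref{A} holds}.
\end{equation}

The next lemma uses a stopping argument of Hoffmann-J{\o}rgensen type.

\begin{lemma}[Geometric tails]\label{lm:tail}
If $0\le g\le b$ and $p:=\PP(\Sigma(g)>b)\le1/2$, then $\PP(\Sigma(g)>(2k+1)b)\le4p^k$ for all $k\ge1$. In particular, $p\le n^{-1/10}$ implies $\PP(\Sigma(g)>23b)=o(1/n)$.
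\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(g)$, and reveal the crown in breadth-first order until the partial sum exceeds $b$. This happens with probability $p$, and the partial sum is then at most $2b$. The unrevealed children $v$ of revealed nodes satisfy $\sum w(v)\le1$. The rest of the sum is at most $\sum w(v)\Sigma_v$, where, given the revealed labels, each $\Sigma_v$ is distributed as $\Sigma$. By convexity,
\[
\EE(\Sigma-2b-y)_+\le p\,\EE(\Sigma-y)_+\qquad(y\ge0).
\]
Taking $y=0$ gives $\EE\Sigma\le2b+p\EE\Sigma$, so $\EE\Sigma\le4b$. Iteration yields $\EE(\Sigma-2kb)_+\le4bp^k$, and Markov's inequality concludes.
\end{proof}

\subsection{Sequential generation}
An \emph{arrow} is a pair $e=(i,j)$. It has tail $i$, weight $p_{i,j}$ and head $\sigma(e):=\sigma_i(j)$. We reveal heads only when they are needed. A new head is uniform among the states that are not yet heads in the same row.

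A \emph{draw} is the sampling of a new head or of a new starting state. It is a \emph{collision} if it produces a state seen before. When $j$ states have been seen, this has conditional probability at most $j/n$. So in a procedure with at most $m$ draws,
\begin{equation}\label{coll}
\PP(\text{at least one collision})\le m^2/n,\qquad\PP(\text{at least two collisions})\le m^4/n^2.
\end{equation}
The draws can be coupled with i.i.d.\ uniform states until the latter repeat a value. Up to an error $m^2/n$, walks from $I$ may thus be replaced by walks on $\cT$. For a single walk from $I$, the law of the weights on the event of self-avoidance is dominated by the law of $(W_t^\star)$, since each row is used only once. We use the time horizon
\[
N:=\lfloor n^{1/8}\rfloor,\qquad\text{for which}\qquad N^4/n^2=o(1/n).
\]

\begin{lemma}\label{lm:conc}
Let $r$ be admissible and $r+t\le N$. For any deterministic $\beta$,
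\[
Q_I(W_{r+1}\cdots W_{r+t}>\beta)=\PP(\rho^\star(t)>\beta)+\oP(1).
\]
\end{lemma}

\begin{proof}
Compute the first two moments with one and two walks on $\cT$, at a cost $\cO(N^2/n)$. Two walks are at the same node at time $r$ with probability $\EE\rho^\star(r)=o(1)$. Otherwise their later weights are independent.
\end{proof}

Now generate two walks $X,X'$ of length $t\le N$, in this order and in the same environment. Let $X_0$ be uniform. Let $X_0'$ be either set equal to $X_0$, or drawn uniformly from $[n]$ or from $[n]\setminus\{X_0\}$. We say that the walks \emph{merge at time $b$} if the draw of $X_b'$ is the only collision, and $X'_j=X_j$ for $b\le j\le t$.

\begin{lemma}\label{lm:merge}
If $X_t=X_t'$ and there is at most one collision, then either $X=X'$ or the walks merge at some time. Given $X$, the probability of merging at time $b$ is at most
\[
\frac1{n-1}W_{b+1}\cdots W_t\,\one_{\{X\text{ is self-avoiding}\}}.
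\]
\end{lemma}

\begin{proof}
A walk that has drawn a new state keeps drawing new states until its next collision. So if $X'$ has no collision and ends at $X_t$, it starts at $X_0$ and uses only arrows of $X$. These arrows contain at most one cycle, which is directed. A walk along them from $X_0$ is therefore determined by its length and its endpoint, and $X'=X$.

If $X'$ has the collision, then $X$ is self-avoiding. The collision must be of the form $X_b'=X_c$, and afterwards $X'$ uses only revealed arrows. If $X'_0$ was drawn, or if $X_c$ lies strictly beyond the state where $X'$ left $X$, then $X'$ can only follow $X$. This forces $c=b$. In the remaining case $X'$ has traversed a directed cycle, and needs more than $t$ steps to reach $X_t$.

Finally, when the walks merge at time $b$, the state $X_b'$ is drawn among at least $n-1$ states, and $X'$ must then copy the remaining steps of $X$.
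\end{proof}

With independent starting states, $\PP(X_t=X_t')=\EE\|\mu_0P^t\|_2^2$. Lemma \ref{lm:merge} and \eqref{coll} give, for $t\le N$ and large $n$,
\begin{equation}\label{norm}
\EE\|\mu_0P^t\|_2^2\le\frac1{n-1}\sum_{j=0}^t(1-\delta)^j+\cO\Big(\frac{N^4}{n^2}\Big)\le\frac2n\min\Big(t+1,\frac1\delta\Big).
\end{equation}
For $U\subset[n]$, let $h_U(y)$ be the $Q_y$-probability of visiting $U$ by time $N$. It depends only on the rows outside $U$. By \eqref{norm}, $\EE\sum_{t\le N}\|\mu_0P^t\|_\infty=\cO(n^{-5/16})$. Hence w.h.p.
\begin{equation}\label{hit}
\mu_0(h_U)\le|U|\,n^{-1/4}\qquad\text{for all }U\subset[n].
\end{equation}

\subsection{The forward tree $\cC_x$}
We assume \eqref{A} from here to the end of Section \ref{sec:upper}. Fix $x\in[n]$, and start from the tree $\{x\}$ with $w(x)=1$. An arrow $(i,j)$ with tail in the tree has \emph{cumulative weight} $w(i)p_{i,j}$. Repeatedly pick an unrevealed arrow of largest cumulative weight, breaking ties by a fixed rule. If this weight is at most $\theta$, stop. Otherwise reveal the head. A new head joins the tree with that weight. If the head is already in the tree, we call the arrow a \emph{return arrow}.

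Let $\cC_x$ be the final tree, and set $\Sigma_x(g):=\sum_{i\in\cC_x}w(i)g(i)$. The unrevealed arrows with tail in $\cC_x$ are the \emph{exit arrows}. Their cumulative weights $\nu_x(e)$ are at most $\theta$.

Let $R$ be the first time at which the walk from $x$ has crossed an exit or return arrow. It visits $i\in\cC_x$ before time $R$ with probability $w(i)$, so that
\begin{equation}\label{round}
Q_x\Big[\sum_{s<R}g(X_s)\Big]=\Sigma_x(g).
\end{equation}
Its $R$th step uses a given exit arrow $e$ with probability $\nu_x(e)$. Put $M:=\lceil n^{1/9}\rceil$.

\begin{lemma}\label{lm:forward}
W.h.p.\ each of the $n$ explorations uses at most $M$ draws and finds at most one return arrow. For any $g$ and $b$,
\[
\PP\big(\max_x\Sigma_x(g)>b\big)\le2n\,\PP(\Sigma(g)>b)+o(1).
\]
\end{lemma}

\begin{proof}
Explore from $I$. Any history of at most $M$ draws has probability at most $(1-M/n)^{-M}\le2$ times its probability under i.i.d.\ uniform draws. With i.i.d.\ draws, the draws are the labels of distinct nodes of a copy of $\cC$, and $\Sigma_I(g)\le\Sigma(g)$. Since $|\cC|\le\sT/\theta$, \eqref{consA} gives $\PP(|\cC|\ge M)\le n^{-2}$. By \eqref{coll}, two return arrows within $M$ draws have probability $o(1/n)$. A union bound over $x$ finishes the proof.
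\end{proof}

A return arrow may carry almost all the mass. To deal with this, call the arrows $(i,1)$ \emph{top arrows}. They define a uniform random mapping $\varphi(i):=\sigma_i(1)$. With $O(x):=\{x,\varphi(x),\varphi^2(x),\dots\}$, set
\[
\cL:=\Big\{x:\prod_{i\in O(x)}p_{i,1}>\tfrac12\Big\}.
\]
The arrows of cumulative weight larger than $1/2$ are revealed first, and they are consecutive top arrows starting at $x$. So if $x\notin\cL$, a return arrow has cumulative weight at most $1/2$. If $x\in\cL$, then $O(x)\subset\cL\cap\cC_x$, and $w>1/2$ on $O(x)$.

\begin{lemma}\label{lm:cycles}
Let $u>0$ satisfy $q(u)\to0$.
\begin{enumerate}[\upshape(a)]
\item W.h.p., on every cycle of $\varphi$, at least half of the states have $\e_i>u$.
\item The largest average of $\hh_i$ along a cycle of $\varphi$ is $\cO_{\mathbf P}(\hh)$.
\item W.h.p., for every $i\in\cL$, the non-top arrows from $i$ into $\cL$ have total weight at most $\e_i/2$.
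\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_1,I_2,\dots$ be i.i.d.\ uniform states. The expected number of $\ell$-cycles with a given rotation-invariant property is at most $1/\ell$ times the probability that $(I_1,\dots,I_\ell)$ has it. For (a), this bounds the expected number of bad cycles by $\sum_{\ell\ge1}(4q(u))^{\ell/2}=o(1)$.

For (b), recall Sparre Andersen's identity \cite[Section XII.7]{Fel}: any random walk $(S_\ell)$ on $\mathbb R$ started at $0$ satisfies
\[
\sum_{\ell\ge1}\frac1\ell\PP(S_\ell>0)=-\log\PP(S_\ell\le0\text{ for all }\ell\ge1).
\]
Apply it with increments $\hh_{I_\ell}-C\hh$, where $C>1$. By the maximal inequality for averages of i.i.d.\ non-negative variables, the right-hand side is at most $-\log(1-1/C)$. This vanishes as $C\to\infty$.

For (c), let $\bar\e=\frac1n\sum_i\e_i\ge\frac12n^{-1/10}$. Summing over the size $\ell$ of the orbit,
\[
\EE|\cL|\le\sum_{\ell\ge1}\ell\,\PP\big(p_{I_1,1}\cdots p_{I_\ell,1}>\tfrac12\big)\le2\sum_{\ell\ge1}\ell(1-\bar\e)^\ell=\cO(n^{1/5}).
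\]
Given $\varphi$, the head of a non-top arrow is uniform among $n-1$ states. So (c) fails with conditional probability at most $2|\cL|^2/(n-1)=\oP(1)$.
\end{proof}

\subsection{From typical to arbitrary states}
Let $\Delta=\Delta_\sigma\colon[n]\to[0,1]$ depend on the environment. We call it \emph{stable} if, whenever $\sigma$ and $\sigma'$ agree outside a set $U$ of rows,
\[
\Delta_\sigma(y)\le\Delta_{\sigma'}(y)+h_U(y)+\mu_0(h_U)\qquad(y\in[n]).
\]
The walks in $\sigma$ and $\sigma'$ can be coupled until they hit $U$. Hence $Q_y(\rho(t)\le\beta)$ and $\|P^t(y,\cdot)-\hp\|_\tv$ are stable for $t\le N$. Stability is preserved by averaging, and by $\Delta\mapsto(\Delta-c)_+$ for a constant $c\ge0$.

\begin{proposition}[Transfer principle]\label{pr:transfer}
There is a stopping time $\tau$ for the walk, depending on the environment, with the following properties.
\begin{enumerate}[\upshape(a)]
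\item If $\Delta$ is stable and $\mu_0(\Delta)\toP0$, then $\max_xQ_x[\Delta(X_\tau)]\toP0$.
\item Under \textup{(N$_a$)} and \textup{(S$_a$)}, $\max_xQ_x[\tau]=\oP(a)$.
\item If \textup{(F$_a$)} also holds, then $\max_xQ_x[-\log\rho(\tau)]=\oP(\hh a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the events of Lemma \ref{lm:forward} and of Lemma \ref{lm:cycles}(a),(c) with $u=n^{-1/10}$. Elsewhere we set $\tau=0$. Cut the trajectory into rounds as follows.
\begin{itemize}
\item From $y\notin\cL$, an \emph{ordinary round} lasts until the walk crosses an exit or return arrow of $\cC_y$. It ends with an exit arrow with probability at least $1/2$.
\item From $y\in\cL$, a \emph{special round} lasts until the walk crosses a non-top arrow. It is a.s.\ finite, and ends outside $\cL$ with probability at least $1/2$.
\end{itemize}
Let $\tau$ be the end of the first ordinary round that ends with an exit arrow. Up to $\tau$, there are on average at most $2$ ordinary rounds and $4$ special rounds.

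We first prove (b) and (c). Choose $u\gg1/a$ with $q(u)\to0$, and assume the event of Lemma \ref{lm:cycles}(a) for this $u$ too. Let $g\ge0$, and let $\bar g$ be its largest average along a cycle of $\varphi$. In a special round from $y$, the first passage through $O(y)$ adds at most $2\Sigma_y(g)$ to $\sum_sg(X_s)$. If the cycle in $O(y)$ has length $\ell$, its weight is at most $e^{-u\ell/2}$. The expected number of further turns that are begun is thus at most $(e^{u\ell/2}-1)^{-1}\le2/(u\ell)$, and each adds at most $\ell\bar g$. Together with \eqref{round}, this gives
\[
\max_xQ_x\Big[\sum_{s<\tau}g(X_s)\Big]\le12\Big(\max_y\Sigma_y(g)+\frac{\bar g}u\Big).
\]
For $g=1$, Lemma \ref{lm:forward} yields (b). For $g=\hh_\bullet$ the expectation on the left equals $Q_x[-\log\rho(\tau)]$, and Lemmas \ref{lm:forward} and \ref{lm:cycles}(b) yield (c).

We turn to (a). We have $Q_x[\Delta(X_\tau)]\le2\max_yY_y$, where
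\[
Y_y:=\sum_e\nu_y(e)\Delta(\sigma(e)).
\]
Choose $\beta\to0$ such that the event $\cG$, on which $\mu_0(\Delta)\le\beta$ and \eqref{hit} holds, has probability $1-o(1)$. Fix $y$, and condition on an exploration from $y$ with at most $M$ draws. Let $k=\lceil\log n\rceil$, and expand $\one_\cG Y_y^k$ as a sum over tuples $(e_1,\dots,e_k)$ of exit arrows. Since $\nu_y\le\theta$, the tuples with fewer than $k/2$ distinct entries have total $\nu_y^{\otimes k}$-mass at most $2^k(k\theta)^{k/2}$.

Fix any other tuple, let $U$ be its set of tails, and condition also on all rows outside $U$. If no environment in $\cG$ has these rows, the contribution is zero. Otherwise fix one such environment $\sigma'$. Then
\[
\Delta_\sigma\le\Delta':=\Delta_{\sigma'}+h_U+\mu_0(h_U),\qquad \mu_0(\Delta')\le\beta+2kn^{-1/4},
\]
and $\Delta'$ is determined by the conditioning. Reveal the heads of the distinct arrows of the tuple one at a time. Each is uniform among at least $n/2$ states, so the value of $\Delta'$ there has conditional mean at most $2\mu_0(\Delta')$. Consequently
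\[
\EE\big[\one_\cG Y_y^k\,\big|\,\text{exploration}\big]\le(4k\theta)^{k/2}+(2\beta+4kn^{-1/4})^{k/2}.
\]
Both bases tend to $0$, and $k\ge\log n$. Markov's inequality and a union bound over $y$ give $\max_yY_y\toP0$.
\end{proof}

\section{Proof of the lower bounds in Theorem \ref{th:profile}}\label{sec:lower}

We use \eqref{proxy}, whose proof in Section \ref{sec:upper} does not depend on this section. Fix an admissible $r=o(a)$; under (N$_a$) it exists by \eqref{consN}.

All the functions compared in Theorem \ref{th:profile} are monotone in $t$, and $\Psi(n^{1/9})\to0$. It is therefore enough to check each bound at the boundedly many times where its deterministic side crosses a multiple of $\e/2$. So we only need to prove each bound, lower or upper, up to $\oP(1)$ along a deterministic sequence $t=\cO(n^{1/9})$. For (i) we may take $x=I$.

At most $1/\beta$ paths of length $t$ from $x$ have weight larger than $\beta$. By Cauchy--Schwarz, their endpoints have $\hp$-mass at most $\|\hp\|_2/\sqrt\beta$. By \eqref{norm} and \eqref{proxy}, whenever $n\delta\beta\to\infty$,
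\begin{equation}\label{lower}
\cD_x(t)\ge Q_x(\rho(t)>\beta)-\oP(1),\qquad\text{uniformly in }x\text{ and }t.
\end{equation}

\medskip\noindent\textbf{Part (i).}
Choose $\kappa=o(\delta)$ with $\rho^\star(r)\le\kappa$ w.h.p. Let $\eta=\sqrt{r/a}$, and choose $\zeta>0$ with
\[
\PP(\rho^\star(r)<\zeta)\le\eta\le\PP(\rho^\star(r)\le\zeta).
\]
Then $\PP(\rho^\star(a-r)>\zeta)\le(1-\eta)^{\lfloor a/r\rfloor-1}\to0$, so $\rho^\star(a)\le\kappa\zeta$ w.h.p. With $\beta=1/(n\kappa)$, Lemma \ref{lm:conc} gives
\begin{align*}
Q_I(\rho(t)>\beta)&\ge Q_I(W_{r+1}\cdots W_{r+t}>\beta/\zeta)-Q_I(\rho(r)<\zeta)\\
&=\PP\big(\rho^\star(t)\kappa\zeta>1/n\big)-\oP(1)\ \ge\ \Psi(t+a)-\oP(1).
\end{align*}
Now apply \eqref{lower}.

\medskip\noindent\textbf{Part (iii).}
Let $c=\PP(\rho^\star(t)\le e^{\hh a}/n)$. By Markov's inequality, $\PP(\rho^\star(r)<e^{-\hh a/2})\le2r/a\to0$. The argument just given, with $\zeta=e^{-\hh a/2}$, shows that the stable function
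\[
\Delta(y):=\big(Q_y(\rho(t)\le e^{\hh a/2}/n)-c\big)_+
\]
satisfies $\mu_0(\Delta)\toP0$. Since $\rho(t)\ge\rho(\tau+t)$, the strong Markov property yields
\[
Q_x\big(\rho(t)\le e^{\hh a/4}/n\big)\le Q_x\big(\rho(\tau)<e^{-\hh a/4}\big)+c+Q_x[\Delta(X_\tau)].
\]
By Proposition \ref{pr:transfer}, this is at most $c+\oP(1)$, uniformly in $x$. By \eqref{consN}, we may apply \eqref{lower} with $\beta=e^{\hh a/4}/n$. \qed

\section{Proof of the upper bounds in Theorem \ref{th:profile}}\label{sec:upper}

\subsection{A second moment estimate}
Theorem \ref{th:profile} only needs the case $k=1$ of the next result. The general case will be used to prove that (F) is necessary.

\begin{proposition}\label{pr:L2}
Let $\mu$ be the uniform law on a uniformly chosen $k$-subset of $[n]$, independent of $\sigma$. Uniformly in $1\le k\le n$ and $1\le s\le N-r$,
\[
\EE\Big[\Big(\|\mu P^{s+r}-\hp\|_\tv-Q_\mu\big(\rho(s)>k/n\big)\Big)_+\Big]\to0.
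\]
\end{proposition}

\begin{proof}
Choose $\kappa=o(\delta)$ with $\rho^\star(r)\le\kappa$ w.h.p., and define
\[
\nu(y):=Q_\mu(X_s=y,\ \rho(s)\le k/n),\qquad K(y,z):=Q_y(X_r=z,\ \rho(r)\le\kappa).
\]
Let $m:=\|\nu\|_1$, $f:=\nu K$ and $f_0:=\mu_0K$. Since $f\le\mu P^{s+r}$ and $mf_0\le\hp$,
\[
\|\mu P^{s+r}-\hp\|_\tv\le\sum_z(\hp(z)-f(z))_+\le(1-m)+(1-\|f_0\|_1)+\sqrt n\,\|f-mf_0\|_2.
\]
The second term has mean $o(1)$. It remains to show that $\EE\|f-mf_0\|_2^2=o(1/n)$.

Let $\Gamma(y,y'):=\sum_zK(y,z)K(y',z)$, extended bilinearly to measures, and let $\overline\Gamma:=\EE\Gamma(\mu_0,\mu_0)$. By \eqref{norm}, $\overline\Gamma=\cO(N/n)$. For $U\subset[n]$, define $\Gamma_U\le\Gamma$ and $\overline\Gamma_U$ in the same way, using only paths that avoid $U$. Thus $\Gamma_U$ depends only on the rows outside $U$. If $U$ is deterministic and $|U|\le2N$, then
\begin{equation}\label{GammaU}
\overline\Gamma_U\le\EE\big[\Gamma(\mu_0,\mu_0)\,\big|\,(\sigma_i)_{i\in U}\big]\le\overline\Gamma_U+\cO(N^4/n^2).
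\end{equation}
Indeed, consider two walks from independent uniform states. By symmetry, the difference is at most twice the probability that the first visits $U$ and the second visits $U$ or the range of the first. Generated one after the other, these events each cost $\cO(N^2/n)$. Averaging shows that \eqref{GammaU} also holds with $\overline\Gamma$ in the middle.

Let $X,X'$ be two walks with initial law $\mu$, independent given $(\mu,\sigma)$. After averaging over $\mu$, the state $X_0$ is uniform. The state $X_0'$ equals $X_0$ with probability $1/k$, and is otherwise uniform on $[n]\setminus\{X_0\}$. Generate both walks up to time $s-1$, and choose their $s$th arrows without drawing the heads. Call this information $\cF$. Let $U$ be the set of states seen so far, and $G$ the event that no collision has occurred. Let $A\in\cF$ be the event that both paths have weight at most $k/n$ at time $s$. Given $\cF$, the rows outside $U$ are uniform and independent of the rows in $U$.

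We estimate the three terms of $\EE\|f-mf_0\|_2^2$. First, by \eqref{GammaU},
\begin{equation}\label{t1}
\EE\big[m^2\|f_0\|_2^2\big]=\EE[\one_A\Gamma(\mu_0,\mu_0)]\le\PP(A)\overline\Gamma+\cO(N^4/n^2).
\end{equation}
Second, on $G$ no head in row $X_{s-1}$ has been revealed. So $X_s$ is conditionally uniform, and independent of the rows outside $U$. Since $\PP(G^c)\overline\Gamma=\cO(N^3/n^2)$,
\begin{equation}\label{t2}
\EE\big[m\langle f,f_0\rangle\big]=\EE[\one_A\Gamma(X_s,\mu_0)]\ge\EE[\one_{A\cap G}\overline\Gamma_U]\ge\PP(A)\overline\Gamma-\cO(N^4/n^2).
\end{equation}
Third, $\EE\|f\|_2^2$ is the probability that $A$ holds, that $X_{s+r}=X'_{s+r}$, and that the last $r$ steps of each walk have weight at most $\kappa$. Two collisions have probability $\cO(N^4/n^2)$. By Lemma \ref{lm:merge}, four cases remain.
\begin{enumerate}[1)]
\item The walks are identical. This contributes at most $\frac1k\cdot\frac kn\cdot\kappa=\kappa/n$.
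\item They merge at a time $b<s$. This contributes at most $\frac\kappa{n-1}\sum_{b<s}(1-\delta)^{s-b}\le\frac{\kappa}{(n-1)\delta}$.
\item They coincide up to time $s$ and merge later. This contributes at most $\frac1k\cdot\frac kn\cdot\frac r{n-1}$.
\item They do not coincide up to time $s$, and merge at a time $b\ge s$. Then $G$ holds, the two $s$th arrows are distinct, and neither walk visits $U$ from time $s$ on. Given $\cF$ with the first two properties, the pair $(X_s,X_s')$ is independent of $\Gamma_U$, and its law has atoms at most $\frac1{n(n-1)}$. This contributes at most $\frac n{n-1}\PP(A)\overline\Gamma$.
\end{enumerate}
Hence $\EE\|f\|_2^2\le\PP(A)\overline\Gamma+o(1/n)$. When this is combined with \eqref{t1} and \eqref{t2}, the terms $\PP(A)\overline\Gamma$ cancel.
\end{proof}

\subsection{The stationary law}
Consider the stable function
\[
\Delta(y):=\frac1N\sum_{t=1}^N\|P^t(y,\cdot)-\hp\|_\tv.
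\]
By Proposition \ref{pr:L2} with $k=1$ and \eqref{consA}, the terms with $t\ge2n^{1/9}$ have mean $o(1)$ at $y=I$, uniformly in $t$. So $\mu_0(\Delta)\toP0$. Comparing the time intervals $[1,N]$ and $[\tau+1,\tau+N]$ gives
\[
\Big\|\frac1N\sum_{t=1}^NP^t(x,\cdot)-\hp\Big\|_\tv\le\frac{Q_x[\tau]}N+Q_x[\Delta(X_\tau)].
\]
By Proposition \ref{pr:transfer} at the scale $n^{1/9}$, this is $\oP(1)$ uniformly in $x$. Averaging over $x$, we see that all stationary laws are simultaneously within $\oP(1)$ of $\hp$. A chain with several stationary laws has two with disjoint supports. So $\pi$ is w.h.p.\ unique, and \eqref{proxy} holds.

\subsection{Upper bounds}
Let $r=o(a)$ be admissible and $0\le t\le n^{1/9}$. Since $\rho(r+t)\le W_{r+1}\cdots W_{r+t}$, Proposition \ref{pr:L2} and Lemma \ref{lm:conc} show that the stable function
\[
\Delta(y):=\big(\|P^{t+2r}(y,\cdot)-\hp\|_\tv-\Psi(t)\big)_+
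\]
satisfies $\mu_0(\Delta)\toP0$. With \eqref{proxy}, this gives $\cD_I(t+a)\le\Psi(t)+\oP(1)$, which is the upper bound in (i).

For (ii), use the strong Markov property, convexity and the monotonicity of $\cD_y$ to get
\[
\cD_x(t+a)\le Q_x(\tau>a-2r)+\Psi(t)+Q_x[\Delta(X_\tau)]+\|\pi-\hp\|_\tv.
\]
By Proposition \ref{pr:transfer}, this is at most $\Psi(t)+\oP(1)$, uniformly in $x$. The proof of Theorem \ref{th:profile} is complete. \qed

\section{Proof of Theorem \ref{th:main}}

Write $\bar b_\gamma:=\frac1n\sum_ib_\gamma(i)=\PP(W_1^\star<n^{-\gamma})$. A measure of mass $b$ on at most $L$ points has entropy at most $b\log(L/b)$. Applying this in each row and using concavity,
\begin{equation}\label{light}
\EE\big[-\log W_1^\star;\ W_1^\star<n^{-\gamma}\big]\le\bar b_\gamma\log(n/\bar b_\gamma).
\end{equation}

\subsection{Sufficiency}
Assume (L) and (N). We claim that for each fixed $\lambda>0$,
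\begin{equation}\label{LLN}
-\frac{\log\rho^\star(\lambda\ts)}{\log n}\toP\lambda.
\end{equation}
Fix $\gamma>0$. By (L), w.h.p.\ none of the factors is below $n^{-\gamma}$. By (L) and \eqref{consNN}, the right-hand side of \eqref{light} is $o(\hh)$. So the variable $-\log W_1^\star\,\one_{\{W_1^\star\ge n^{-\gamma}\}}$ has mean $(1-o(1))\hh$, and its variance is at most $\gamma\hh\log n$. A sum of $\lambda\ts$ copies has variance at most $\gamma\lambda\log^2n$. Since $\gamma$ is arbitrary, Chebyshev's inequality gives \eqref{LLN}.

By \eqref{consNN}, Theorem \ref{th:profile} applies with $a=\lceil\eta\ts\rceil$, for any fixed $\eta>0$. If (S) holds, parts (i) and (ii) and \eqref{LLN} give cutoff at $\ts$. If (F) holds too, part (iii) shows that the cutoff is uniform.

\subsection{Necessity of (N) and (L)}

\begin{lemma}\label{lm:trap}
Cutoff at $t_\star\to\infty$ implies \textup{(N$_{t_\star}$)}.
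\end{lemma}

\begin{proof}
Suppose that $q(C/t_\star)\ge c>0$ along a subsequence, and fix an integer $K>2e^{2C}$. The number of states $i$ with $\e_i\le C/t_\star$ and $\sigma_i(1)=i$ is Binomial$(nq(C/t_\star),1/n)$. It is at least $K$ with probability bounded away from $0$. One of these states then has $\pi(i)\le1/K$, while $P^{\lfloor2t_\star\rfloor}(i,i)\ge e^{-2C}-o(1)$. This contradicts cutoff.
\end{proof}

Assume now that there is cutoff at $\ts$. Then (N) holds, and so do the conclusions of \eqref{consNN}. Fix $\lambda>1$ and $\gamma\in(0,1)$, and let $Z=-\log\rho^\star(\lambda\ts)/\log n$. Averaging \eqref{lower} over $x$, with $\beta=n^{\gamma-1}$, shows that $Z\ge1-\gamma$ w.h.p. Since $Z\ge0$ and $\EE Z\le\lambda$, we get $\limsup\PP(Z\ge2)\le\lambda-1+\gamma$. As $\lambda$ and $\gamma$ are arbitrary,
\[
\PP\big(\rho^\star(\ts)\le n^{-2}\big)\to0.
\]
If (L) failed for some $\gamma$, then along a subsequence, with probability bounded away from $0$, at least $2/\gamma$ of the factors of $\rho^\star(\ts)$ would be below $n^{-\gamma}$. This is a contradiction. So (L) holds, and hence \eqref{LLN}.

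\subsection{Necessity of (S)}
Let $Z_s$ be the total weight of generation $s$ of the crown. It is non-increasing in $s$, it depends only on the labels of generations $0,\dots,s-1$, and $\sT=\sum_{s\ge0}Z_s$.

\begin{lemma}[Finding rare crowns]\label{lm:plant}
Assume \eqref{A}.
\begin{enumerate}[\upshape(a)]
\item If $\PP(\Sigma(g)>b)\ge n^{-1/9}$, then w.h.p.\ $\max_x\Sigma_x(g)>b$.
\item Let $s\ge1$ satisfy $\PP(Z_s\ge c)\ge n^{-1/9}$. Let $t\le N$ and $\beta$ satisfy $\PP(\rho^\star(t)>\beta)\to1$ and $n\delta\theta\beta\to\infty$. Then $\max_x\cD_x(s+t)\ge c-\oP(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lceil n^{1/5}\rceil$ independent copies of $\cC$. By \eqref{consA}, w.h.p.\ they have at most $n^{1/3}$ nodes in total, with distinct labels. They can thus be coupled to agree w.h.p.\ with the explorations from $\lceil n^{1/5}\rceil$ independent uniform states in a single environment. A property of probability at least $n^{-1/9}$ holds w.h.p.\ for one of the copies. This proves (a).

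For (b), use the same coupling, but reveal only generations $0,\dots,s-1$ of each crown. Let $x$ be the first root for which $Z_s\ge c$. Generation $s$ of its crown corresponds to unrevealed arrows. Their cumulative weights exceed $\theta$, and add up to at least $c$. Continue the sequential generation with a walk from $x$. Given that it reaches one of these arrows along the tree, its next $t$ weights can be coupled with $W_1^\star,\dots,W_t^\star$, with error $\cO(Nn^{1/3}/n)=o(1)$. By Markov's inequality, $Q_x(\rho(s+t)>\theta\beta)\ge c-\oP(1)$. Now apply \eqref{lower}.
\end{proof}

We also need the inequality
\begin{equation}\label{TZ}
\PP(\sT>2s)\le\theta^{-2}\,\PP(Z_s\ge1/2)\qquad(s\ge1).
\end{equation}
To prove it, let $j_0=\lceil\log_2(1/\theta)\rceil$. Generations $0,s,\dots,(j_0-1)s$ of the crown contain at most $j_0/\theta\le\theta^{-2}$ nodes. Given the earlier generations, each of them is the root of a rescaled copy of $\cT$. If all these copies have $Z_s<1/2$, then $Z_{js}\le2^{-j}$ for $j\le j_0$. This forces $Z_{j_0s}=0$, since crown nodes have weight larger than $\theta$. Then $\sT\le2s$, and a union bound gives \eqref{TZ}.

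Suppose that there is cutoff at $\ts$ but (S) fails. By Lemma \ref{lm:tail}, there is $\eta\in(0,1)$ such that $s=\lfloor\eta\ts\rfloor$ satisfies $\PP(\sT>2s)>n^{-1/10}$ along a subsequence. By \eqref{TZ}, $\PP(Z_s\ge1/2)\ge n^{-1/9}$. By \eqref{LLN} and \eqref{consNN}, Lemma \ref{lm:plant}(b) applies with $t=\lfloor(1-\eta/2)\ts\rfloor$ and $\beta=n^{-1+\eta/4}$. It gives $\max_x\cD_x(s+t)\ge1/2-\oP(1)$, although $s+t\sim(1+\eta/2)\ts$. This contradiction completes the proof of Theorem \ref{th:main}(a).

\subsection{Necessity of (F)}
Assume uniform cutoff at $\ts$, so that (L), (N) and (S) hold. Take $r=o(\ts)$ in the definition of $\hp$. For $\gamma\in(0,1)$, call an arrow \emph{light} if its weight is below $n^{-\gamma}$. Let $B:=\{i:b_\gamma(i)>n^{-\gamma/2}\}$. For $i\in B$, let $\mu_i$ be the law of $X_1$ under $Q_i$, given that the first arrow is light. Crossing such an arrow saves a positive fraction of the mixing time.

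\begin{lemma}\label{lm:fast}
For $t=\lfloor(1-\gamma/4)\ts\rfloor$, we have $\max_{i\in B}\|\mu_iP^t-\pi\|_\tv\toP0$.
\end{lemma}

\begin{proof}
Let $k=\lfloor n^{\gamma/2}\rfloor$, and for a law $\nu$ let $\Lambda_\sigma(\nu):=\|\nu P^t-\hp\|_\tv$. By Proposition \ref{pr:L2} and \eqref{LLN}, the average of $\Lambda_\sigma$ over the uniform laws on $k$-subsets is $\oP(1)$. Choose $\beta\to0$ such that the event $\cG$, on which this average is at most $\beta$ and \eqref{hit} holds, has probability $1-o(1)$.

Fix $i\in B$ and condition on all other rows. We may assume that some $\sigma'\in\cG$ has these rows, since otherwise $\cG$ cannot occur. Coupling the walks until they hit $i$ gives, for every $\nu$,
\[
\Lambda_\sigma(\nu)\le\Xi(\nu):=\Lambda_{\sigma'}(\nu)+\nu(h_{\{i\}})+n^{-1/4}.
\]
The function $\Xi$ is determined by the conditioning. It is convex, and $2$-Lipschitz for total variation. The law $\mu_i$ is a uniformly permuted copy of a fixed probability vector with entries $1/k\ge m_1\ge m_2\ge\cdots$. Such a vector is a convex combination of uniform laws on $k$-subsets. Therefore $\EE\,\Xi(\mu_i)\le\beta+2n^{-1/4}$.

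Reveal the locations of $m_1,m_2,\dots$ in this order. Two choices for the location of $m_j$ can be coupled by exchanging it with a later entry, which moves $\mu_i$ by at most $m_j$ in total variation. So the $j$th increment of the Doob martingale of $\Xi(\mu_i)$ is at most $2m_j$ in absolute value. Since $\sum_jm_j^2\le1/k$, Azuma's inequality gives
\[
\PP\big(\Xi(\mu_i)>\EE\,\Xi(\mu_i)+\e\big)\le e^{-\e^2k/8}.
\]
A union bound over $i$ and \eqref{proxy} conclude the proof.
\end{proof}

Suppose that (F) fails. By Lemma \ref{lm:tail}, there is $\eta\in(0,1)$ such that, along a subsequence, either $\max_i\hh_i>\eta\log n$ or $\PP(\sE>\eta\log n)>n^{-1/10}$. In both cases, w.h.p.\ some $x$ has $\Sigma_x(\hh_\bullet)>\eta\log n$. This is immediate in the first case, and is Lemma \ref{lm:plant}(a) in the second.

Let $\gamma=\eta/2$, let $R$ be as in \eqref{round}, and put $c:=Q_x(W_R<n^{-\gamma})$. The path up to time $R$ is determined by its last arrow, so it takes at most $n^2$ values. Moreover $\rho(R-1)>\theta$. Hence
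\[
\eta\log n<\Sigma_x(\hh_\bullet)=Q_x[-\log\rho(R)]\le\log(1/\theta)+\gamma\log n+c\log(n^2/c),
\]
and so $c\ge\eta/5$ for large $n$. By (S) and Lemma \ref{lm:forward}, $Q_x[R]=\oP(\ts)$. The probability of crossing a light arrow with tail outside $B$ by time $\ts$ is at most $\ts n^{-\gamma/2}=o(1)$. If $J$ is the first step that uses a light arrow, we obtain
\[
Q_x\big(J\le\gamma\ts/8,\ X_{J-1}\in B\big)\ge\eta/5-\oP(1).
\]
Given $J$ and $X_{J-1}=i$, the state $X_J$ has law $\mu_i$. Lemma \ref{lm:fast} and convexity now give
\[
\cD_x\big((1-\gamma/8)\ts\big)\le1-\eta/5+\oP(1).
\]
This contradicts uniform cutoff, and completes the proof of Theorem \ref{th:main}. \qed

\subsection{Explicit criteria}\label{sub:explicit}

\begin{proof}[Proof of Corollary \ref{co:explicit}]
(a) Let $u=C/\ts$. Condition \eqref{explicit} contains (N), and makes the last term in \eqref{Tbound} $o(\ts)$. Since $\ts\ge(\log n)^c$, the first term is at most $(2+4/c+o(1))\ts/C$. Letting $C\to\infty$ gives (S).

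Conversely, let $s=\lceil\eta\ts\rceil$. With probability $q(u)^s$, the first $s$ nodes on the line of first children of $\cT$ all have labels with $\e_i\le u$. In that case $\sT\ge s(1-u)^s=\Omega(\ts)$. So (S) forces $nq(u)^s\to0$, and hence $\log(1/q(u))\ge(1-o(1))\hh/\eta$ for every $\eta>0$. Together with (N), this is \eqref{explicit}. This direction needs no bound on $\hh$.

(b) Let $b=\max_ib_\gamma(i)$. Recall that $\sE$ is the mean of $-\log\rho$ at the exit time from the crown. Separating the light arrows, we get
\[
\sE\le\log(1/\theta)+\gamma\log n+\sT\,b\log(n/b).
\]
By \eqref{consNN}, $b\log(n/b)=\cO(\hh)$. Since $\gamma$ is arbitrary, (S) implies (F).
\end{proof}

\begin{proof}[Verification of the examples]
In Example \ref{ex:digraph}, $q(u)=q_1$ for $u<1/2$. So (N) and (S) imply $\log(1/q_1)\gg1+\hh$, as just shown, and the converse follows from \eqref{Tbound} with $u=1/4$. Since $\PP(\sE\ge\max_i\hh_i)\ge1/n$, (F) implies $\max_id_i=n^{o(1)}$. Conversely, this bound makes $b_\gamma$ vanish for large $n$, which gives (L), and (F) by Corollary \ref{co:explicit}(b).

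In Example \ref{ex:map}, $\hh=\Theta(\e\log(1/\e))$, so (N) is equivalent to $\e=n^{-o(1)}$. In that case $b_\gamma$ vanishes for large $n$, and Corollary \ref{co:explicit} applies.

In Example \ref{ex:leak}, $\hh=\Theta(1)$ and $\sT=\cO(\log\log n)$, and (L), (N), (S) hold. Since $\sE\le\sT(\log4+b\log n)$, (F) holds if $b\log\log n\to0$. Now let $k=\lfloor\frac12\log_2\log n\rfloor$, and consider the binary subtree of first and second children. With probability $n^{-o(1)}$, all its nodes in generations $0,\dots,k-1$ have leaking labels. These nodes then belong to the crown, and $\sE\ge(1-(1-b)^k)\log(n-2)$. So (F) forces $bk\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:other}]
Lemma \ref{lm:trap} gives (N$_{t_\star}$), and hence \eqref{A}. By Theorem \ref{th:profile}(i), $\Psi(\lambda t_\star)\to0$ for $\lambda>1$. We claim that $\Psi(\lambda t_\star)\to1$ for $\lambda<1$. Under uniform cutoff, this follows from (i) again. If instead $\hh=\cO(1)$, Markov's inequality gives $1-\Psi(2t_\star)\le2t_\star/\ts$, so that $t_\star=\Omega(\log n)$. Then \eqref{Tbound} with $u=C/t_\star$ yields (S$_{t_\star}$), and the claim follows from (ii).

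Thus $\tau^\star:=\min\{t:\rho^\star(t)\le1/n\}$ satisfies $\tau^\star/t_\star\toP1$. As $\Psi$ is submultiplicative on the integers, $\EE\tau^\star\sim t_\star$. Moreover $\bar b_\gamma=o(1/t_\star)$ for each $\gamma>0$. Otherwise, with non-vanishing probability, at least $1/\gamma$ factors below $n^{-\gamma}$ would occur by time $t_\star/2$. Wald's identity and \eqref{light} give
\[
\log n\le\hh\,\EE\tau^\star\le(1+\gamma)\log n+\EE\tau^\star\,\bar b_\gamma\log(n/\bar b_\gamma)=(1+\gamma+o(1))\log n.
\]
Hence $\hh t_\star\sim\log n$.
\end{proof}

\section{Proof of Theorem \ref{th:heavy}}

Given its ranked rows, the matrix $P$ has the law studied above. We use two lemmas from \cite[Section 5]{BCS}.
\begin{itemize}
\item For each $\beta\in(\alpha,1)$ there is $\lambda>0$ with $\sup_n\EE\exp\{\lambda\sum_jP(1,j)^\beta\}<\infty$.
\item A size-biased pick $\xi_n$ from the first row converges in law to $\xi\sim\mathrm{Beta}(1-\alpha,\alpha)$.
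\end{itemize}
By the first, for each $k\ge1$ the i.i.d.\ row statistics $\sum_jP(i,j)|\log P(i,j)|^k$ have bounded variance, and $|\log\xi_n|^k$ is uniformly integrable. By the second, their average over $i$ therefore converges in probability to $\EE|\log\xi|^k$. The standard formulas for the Beta law give $\hh\toP h$ and $\varsigma^2\toP v$, and the third moment in Corollary \ref{co:gauss} stays bounded. In the same way, $\delta\toP1-\EE\xi=\alpha$.

Next, let $u=(\log n)^{-1}$ or $u=(\log n)^{-1/2}$, and let $S=\omega_{12}+\dots+\omega_{1n}$. Then $\EE q(u)=n\PP(\omega_{11}\ge S(1-u)/u)$, which lies between $n\EE G(S/u)$ and $n\EE G(S/(2u))$. Also,
\[
n\EE G(S)=n\PP\big(P(1,1)>\tfrac12\big)=\EE\big[\xi_n^{-1};\,\xi_n>\tfrac12\big]
\]
has a positive finite limit. Potter's bounds \cite[Theorem 1.5.6]{BGT} provide, for each $\eta>0$, a number $s_0$ such that
\[
\tfrac12y^{-\alpha-\eta}\le G(ys)/G(s)\le2y^{-\alpha+\eta}\qquad(y\ge1,\ s\ge s_0).
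\]
Since $\PP(S<s_0)$ is exponentially small in $n$, we get $\EE q(u)=u^{\alpha+o(1)}$. As $nq(u)$ is binomial,
\begin{equation}\label{qheavy}
\frac{\log q(u)}{\log u}\toP\alpha.
\end{equation}
Every subsequence has a further subsequence along which all these limits hold almost surely. We may thus condition on the ranked rows and treat them as deterministic. Then \eqref{A} holds, every $r\to\infty$ is admissible, and $\ws\sim\sqrt{vh^{-3}\log n}$. The Gaussian limit follows from Corollary \ref{co:gauss} and monotonicity in time.

Let $L=\log n/\log\log n$. By \eqref{qheavy} and \eqref{Tbound} with $u=(\log n)^{-1/2}$, we have $\sT=\cO(L)$ with probability at least $1-n^{-2}$. So (N$_a$) and (S$_a$) hold whenever $L\ll a\le n^{1/9}$. Since $a\gg\ws$, Theorem \ref{th:profile}(ii) gives $\max_x\cD_x(\ts+2a)\toP0$. As $a/L$ may diverge arbitrarily slowly, $(t_{\textsc{mix}}(\e)-\ts)_+=\cO_{\mathbf P}(L)$.

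For the lower bound, take $u=1/\log n$ and $s=\lfloor L/10\rfloor$. With probability $q(u)^s=n^{-\alpha/10+o(1)}\ge n^{-1/9}$, the first $s$ nodes on the line of first children have labels with $\e_i\le u$. In that case $Z_s\ge(1-u)^s=1-o(1)$. Let $t=\lfloor\ts-s/2\rfloor$ and $\beta=(\log n)^3/n$. Since $s\gg\sqrt{\log n}$, Chebyshev's inequality shows that $\rho^\star(t)>\beta$ w.h.p. Lemma \ref{lm:plant}(b) gives $\max_x\cD_x(s+t)\toP1$. Finally $s+t\ge\ts+L/21$ for large $n$, which completes the proof. \qed

\end{document}
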